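\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\win}[1]{[\![#1]\!]}

\begin{document}

\title[The non-isentropic Euler--VFP system]{Low Mach number limit of the non-isentropic Euler--Vlasov--Fokker--Planck system: global dynamics, a ghost effect and the stability threshold}
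\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the low Mach number limit, for all times, of the non-isentropic Euler equations coupled with a Vlasov--Fokker--Planck (VFP) equation by exchanges of momentum and energy in $\mathbb T^3$. First, we construct global solutions, with bounds uniform in the Mach number $\e$, for small \emph{ill-prepared} data whose density and temperature fluctuations are of order $\e$. Second, we describe these solutions with an error $\mathcal O(\e)$ that is uniform in time. The incompressible Euler--VFP system governs only the first stage of the motion. At times of order $\e^{-2}$ the particles sustain a flow of size $\e^2$, which vanishes in the limit and yet changes the temperature fluctuation at leading order. This is a \emph{ghost effect}: the temperature solves a nonlocal transport equation whose velocity is quadratic in the temperature. Third, we prove that this flow destabilizes stratified temperature profiles, so that the scale $\e$ is sharp. The uniform estimate fails for fluctuations much larger than $\e$, and for $s\ge11$ there are perturbations of size $\e^{1-7/(s-3)}$ in $H^s$ that grow to size $\e^{-1/(s-3)}$.
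\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
Let $\rho$, $u$, $\theta$ and $P=\rho\theta$ be the density, velocity, temperature and pressure of an ideal gas in $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. Let $F(t,x,v)\ge0$ be the distribution of the suspended particles, and put $D_t=\partial_t+u\cdot\nabla$. We consider
\begin{equation}\label{I1}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\rho D_tu+\frac{\nabla P}{\gamma\e^2}=\int_{\mathbb R^3}(v-u)F\dd v,\\
&\frac1{\gamma\e^2}\Big(\frac{\rho D_t\theta}{\gamma-1}+P\dv u\Big)=H:=\int_{\mathbb R^3}\big(|v-u|^2-3\theta\big)F\dd v,\\
&\partial_tF+v\cdot\nabla_xF=\dv_v\big((v-u)F+\theta\nabla_vF\big),
\end{aligned}\right.
\end{equation}
where $\gamma>1$. This is the spray model of Boudin et al.\ \cite{B}, as written in \cite{LNX}, with gas constant $1/(\gamma\e^2)$. The sound speed at $\theta=1$ is $1/\e$, and the kinetic equation is left unscaled, as in \cite{LNZ}. There is no viscosity and no heat conduction. The heat capacity of the gas is of order $\e^{-2}$. Hence the particles damp the velocity in a time of order one, but they need a time of order $\e^{-2}$ to equalize the temperature.

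We give $\mathbb T^3$ measure one and write $M=(2\pi)^{-3/2}e^{-|v|^2/2}$. The two masses, the total momentum and the total energy are conserved. We always assume that they are those of the equilibrium $(1,0,1,M)$:
\begin{equation}\label{cons}
\begin{gathered}
\int\rho=\iint F=1,\qquad \int\rho u+\iint vF=0,\\
\int\Big(\frac{P-1}{\gamma(\gamma-1)\e^2}+\frac{\rho|u|^2}2\Big)+\iint\frac{|v|^2}2F=\frac32 .
\end{gathered}
\end{equation}

\subsection{Previous literature}
Global solutions near a Maxwellian were obtained by Carrillo, Duan and Moussa \cite{CDM} for the incompressible Euler--VFP system and by Duan and Liu \cite{DL} for the isentropic compressible system. For critical regularity, see Li and Shou \cite{LS}. Mu and Wang \cite{MW} treated the non-isentropic model with added viscosity and heat conduction, and Li, Ni and Xin \cite{LNX} removed both. The Mach number is fixed in these works.

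The mathematical theory of the low Mach number limit goes back to Ebin \cite{E} and to Klainerman and Majda \cite{KM}. Schochet \cite{S} treated ill-prepared periodic data. M\'etivier and Schochet \cite{MS} and Alazard \cite{A} treated non-isentropic flows, on bounded time intervals. The closest work to ours is that of Li, Ni and Zhang \cite{LNZ}. They proved a global-in-time limit with rate $\mathcal O(\e)$ for the isentropic Euler--VFP system in $\mathbb R^3$, with small well-prepared data, and left the model of \cite{B} as an open problem. We solve this problem in the periodic case. The answer differs from the isentropic one.

The difference comes from flows driven by thermal stresses. In rarefied gases such flows were found by Kogan, Galkin and Fridlender \cite{KGF}. Sone et al.\ \cite{So} observed that a flow which vanishes in the continuum limit can have a finite influence on the temperature. This is now called a ghost effect. Rigorous results include those of Levermore, Sun and Trivisa \cite{LST} for a dispersive Navier--Stokes system and of Esposito, Guo, Marra and Wu \cite{EGMW} for the stationary Boltzmann equation. In \eqref{I1} the mean free path of the particles stays of order one, so the effect that we find is nonlocal. We know of no earlier derivation of the equation \eqref{slow} below, or of the instability that it produces.

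\subsection{Main results}
Put $\kappa=\gamma-1$ and define $q$, $\vt$ and $f$ by
\[
\Pi:=P^{\kappa/\gamma}=1+\kappa\e q,\qquad \Theta:=\theta/\Pi=1+\vt,\qquad F=M+\sqrt Mf .
\]
Thus $\Theta$ is the potential temperature, $\rho=\Pi^{1/\kappa}/\Theta$, and $\theta-1=\vt+\kappa\e q\Theta$. With $\langle\cdot,\cdot\rangle$ the product of $L^2_v$, let
\begin{gather*}
A=\nabla_v+\tfrac v2,\qquad A^*=-\nabla_v+\tfrac v2,\qquad A^{*2}=A^*\cdot A^*,\qquad \cL=-A^*\cdot A,\qquad \cT=v\cdot\nabla_x-\cL,\\
a[f]=\langle f,\sqrt M\rangle,\qquad b[f]=\langle f,v\sqrt M\rangle,\qquad \chi=A^{*2}\sqrt M=(|v|^2-3)\sqrt M .
\end{gather*}
Then \eqref{I1} becomes
\begin{equation}\label{A1}
\left\{\begin{aligned}
&D_tq+\e^{-1}\Pi\dv u=\kappa\e\Pi H/P,\\
&D_tu+\e^{-1}\Theta\nabla q=(b[f]-u-a[f]u)/\rho,\\
&D_t\vt=\kappa\e^2\Theta H/P,\\
&\partial_tf+\cT f=u\cdot A^*(\sqrt M+f)+(\theta-1)A^{*2}(\sqrt M+f).
\end{aligned}\right.
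\end{equation}
The operator $\cT$ is invertible on functions of zero total mass (Lemma \ref{L21}). For a scalar $\sigma(x)$, set
\[
\cG\sigma=\cT^{-1}(\sigma\chi),\qquad K\sigma=\kappa\big(3\sigma-\langle\cG\sigma,\chi\rangle\big).
\]
Let $W[\sigma]$ be the divergence-free field of mean zero that solves
\begin{equation}\label{defW}
W=b\big[\cT^{-1}\big(\sigma A^{*2}\cG\sigma+W\cdot v\sqrt M\big)\big].
\end{equation}
Here $\cG\sigma$ is the linear stationary response of the particles to the temperature $1+\sigma$, and $K$ is the resulting heat exchange. The field $W[\sigma]$ is the gas velocity at which the drag vanishes to second order. It is quadratic in $\sigma$ and is given explicitly by \eqref{defB} and \eqref{symb}.

We write $\|\cdot\|_k$ for the norm of $H^k_x$ or of $L^2_v(H^k_x)$. Throughout, $s\ge3$ is an integer, constants may depend on $s$ and $\gamma$, and all data satisfy \eqref{cons} and $F_0\ge0$. We omit the superscript $\e$ on solutions.

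\begin{thm}[Global estimate uniform in $\e$]\label{T1}
There are $\eta_0,\e_0,\lambda,c_1,C>0$ with the following property. If $0<\e\le\e_0$ and
\begin{equation}\label{small}
\eta:=\|(q_0,u_0,f_0)\|_s+\e^{-1}\|\vt_0\|_s\le\eta_0,
\end{equation}
then \eqref{A1} has a unique global solution in $C([0,\infty);H^s)$. It satisfies $F\ge0$ and
\begin{equation}\label{T1e}
\|\vt(t)\|_s\le4\eta\e\, e^{-c_1\e^2t},\qquad
\|(q,u,f-\cG\vt)(t)\|_s\le C\eta\big(e^{-\lambda t}+\e^2e^{-c_1\e^2t}\big).
\end{equation}
\end{thm}

Condition \eqref{small} says that $(\rho_0-1)/\e$, $(\theta_0-1)/\e$, $u_0$ and $f_0$ are small. Two systems arise in the limit. On the scale $t\sim1$ we find the incompressible Euler--VFP system with a passive temperature:
\begin{equation}\label{fast}
\left\{\begin{aligned}
&\partial_tu^I+u^I\cdot\nabla u^I+\nabla\pi=b[f^I]-u^I-a[f^I]u^I,\qquad \dv u^I=0,\\
&\partial_tf^I+\cT f^I=u^I\cdot A^*(\sqrt M+f^I),\\
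&\partial_t\sigma^I+u^I\cdot\nabla\sigma^I=0 .
\end{aligned}\right.
\end{equation}
For the small data considered below, $u^I$ decays exponentially, so $\sigma^I(t)$ has a limit $\sigma_\infty$ as $t\to\infty$. On a longer scale we find
\begin{equation}\label{slow}
\partial_\tau\sigma+W[\sigma]\cdot\nabla\sigma+\mu K\sigma=0,\qquad 0\le\mu\le1 .
\end{equation}

\begin{prop}[Well-posedness of the slow equation]\label{P1}
Equation \eqref{slow} has a unique local solution for every datum in $H^s$. If $\mu=1$ and the datum is small in $H^s$ with mean zero, then the solution is global and decays exponentially in $H^s$.
\end{prop}

Let $\PP$ be the Leray projection and $\mathbb Q={\rm Id}-\PP$.

\begin{thm}[Low Mach number limit for all times]\label{T2}
Let $\eta_0$ be small enough. Take data for \eqref{fast} with $\|(u_0^I,f_0^I,\sigma_0^I)\|_s\le\eta_0$, $\dv u_0^I=0$ and $Af_0^I\in L^2$, such that $a[f_0^I]$, $u_0^I+b[f_0^I]$ and $\sigma_0^I$ have mean zero. Suppose that the data of Theorem \ref{T1} satisfy
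\[
\|(\PP u_0-u_0^I,\ f_0-f_0^I,\ \e^{-1}\vt_0-\sigma_0^I)\|_0\le C_0\e .
\]
Let $\sigma$ solve \eqref{slow} with $\mu=1$ and $\sigma(0)=\sigma_\infty$. Then, with $C$ independent of $\e$ and $t\ge0$,
\begin{align}
\|\PP u(t)-u^I(t)\|_0+\|f(t)-f^I(t)\|_0&\le C\e,\label{T2a}\\
\big\|\e^{-1}\vt(t)-\big(\sigma^I(t)-\sigma_\infty+\sigma(\e^2t)\big)\big\|_0&\le C\e,\label{T2b}\\
\|u(t)-\e^2W[\sigma(\e^2t)]\|_0&\le C(e^{-\lambda t}+\e^3).\label{T2c}
\end{align}
\end{thm}

\begin{rem}
The data are ill-prepared, since $(q_0,\mathbb Qu_0)$ need not tend to zero. Interpolation with \eqref{T1e} turns \eqref{T2a} and \eqref{T2b} into convergence in $H^r$, uniformly in time, for every $r<s$.
\end{rem}

\begin{rem}[The ghost effect]
At $t=\tau/\e^2$ with $\tau>0$ we have $u\to0$ and $(\theta-1)/\e\to\sigma(\tau)$. Nevertheless $\sigma$ does not solve the equation $\partial_\tau\sigma+K\sigma=0$ of a gas at rest. Indeed, Lemma \ref{L61} shows that the cubic map $\sigma\mapsto W[\sigma]\cdot\nabla\sigma$ is not identically zero. It is therefore nonzero on an open dense set of mean-zero functions in $H^s$.
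\end{rem}

The slow equation also governs larger temperature variations, including variations independent of $\e$, for as long as its solution is regular.

\begin{thm}[Larger temperature variations]\label{T3}
Let $s\ge4$ and $R,\tau_1>0$. There are $\delta_0,C>0$ with the following property. Let $0<\e\le\delta\le\delta_0$ and $\|(q_0,u_0,\vt_0,f_0)\|_s\le\delta$. Suppose that the solution of \eqref{slow} with $\mu=\e^2/\delta^2$ and $\sigma(0)=\vt_0/\delta$ satisfies $\|\sigma\|_s\le R$ on $[0,\tau_1]$. Then the solution of \eqref{A1} exists on $[0,\tau_1/\delta^2]$, and there
\[
\|\delta^{-1}\vt(t)-\sigma(\delta^2t)\|_0\le C\delta .
\]
\end{thm}

Finally, the factor $\e^{-1}$ in \eqref{small} cannot be improved. Consider a gas at rest, at uniform pressure, with Maxwellian particles, that is, $(q_0,u_0,f_0)=0$. For such data Theorem \ref{T1} gives $\|\vt(t)\|_s\le4\|\vt_0\|_s$ whenever $\|\vt_0\|_s\le\eta_0\e$.

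\begin{thm}[Instability above the scale $\e$]\label{T4}
Let $s\ge4$ and $(q_0,u_0,f_0)=0$. There are $c,C>0$ such that the following holds for every sufficiently large integer $N$.
\begin{enumerate}
\item[(i)] For each $0<\delta\le N^{-s-2}$ there is a trigonometric polynomial $\vt_0$ with $\|\vt_0\|_s\le C\delta$ such that, for every $\e\le\delta/N$, the solution exists up to a time $t_*$ at which $\|\vt(t_*)\|_s\ge cN^{s-3}\delta$.
\item[(ii)] If $s\ge11$, there is a trigonometric polynomial $\vt_0$ with $\|\vt_0\|_s\le CN^{10-s}$ such that, for every $\e\le N^{3-s}$, the solution exists up to a time $t_*$ at which $\|\vt(t_*)\|_s\ge cN$.
\end{enumerate}
\end{thm}

\begin{rem}
By (i), no estimate $\sup_t\|\vt\|_s\le C\|\vt_0\|_s$ holds on a ball of radius $\delta(\e)$ if $\delta(\e)/\e\to\infty$. By (ii), the equilibrium is not Lyapunov stable in $H^s$ uniformly in $\e$. Taking $N\sim\e^{-1/(s-3)}$ gives the exponents stated in the abstract. Thus the stability threshold in $H^s$ lies between the orders $\e$ and $\e^{1-7/(s-3)}$.
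\end{rem}

\begin{rem}
The proofs use the spectral gap of the torus, and we make no claim for $\mathbb R^3$. We also do not know whether \eqref{slow} is globally regular for large data.
\end{rem}

\subsection{Strategies of the proofs}
The temperature is damped at the rate $\e^2$ and transported by $u$. We therefore need $u=\mathcal O(\e^2)$ in $H^s$ after an initial stage. However, $\vt$ forces the kinetic equation at order $\e$. We remove this forcing by using the unknown $g=f-\cG\vt$. This does not alter the drag at the linear level, because $b[\cG\vt]=0$. The price is a source $\cG(u\cdot\nabla\vt)$, which appears to lose a derivative. A positive commutator estimate in the spirit of Mourre \cite{Mo} shows that $\cG$ gains one full derivative in the norm dual to the Fokker--Planck dissipation. This is exactly what is needed.

For $(q,u,g)$ we prove exponential decay up to sources. We combine the compensating functionals of \cite{K,CDM}, used for this limit in \cite{LNZ}, with the device of \cite{MS} of commuting with powers of the acoustic operator. The latter makes the estimate independent of the ratio $\|\vt\|_s/\e$. A second use of the same estimate gives $u\approx W[\vt]$. The acoustic oscillations of the first stage are removed by correctors, as in \cite{S}.

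For Theorem \ref{T4} we compute the symbol of $W$. Near the profile $\sin x_1$, a thin hot streak parallel to the temperature gradient drifts toward the cold side, and so becomes hotter relative to its surroundings. At transverse frequency $N$ the growth rate is of order $\delta^2/N$, and it beats the damping $\e^2$ when $\delta\ge N\e$. We pass to nonlinear growth by a bootstrap of the type used in \cite{GS,Gr}.

\subsection{Outline of the paper}
Section 2 studies the stationary Fokker--Planck operator and proves Proposition \ref{P1}. Section 3 proves Theorem \ref{T1}. Section 4 identifies the slow velocity. Theorems \ref{T2} and \ref{T3} are proved in Section 5, and Theorem \ref{T4} in Section 6.

\section{Preliminaries}

\subsection{Notations}
A bar denotes the mean in $x$, and $\phi_{\ne}=\phi-\bar\phi$. Fourier coefficients in $x$ are written $\hat\phi(\xi)$, and $\|\phi\|_k^2=\sum\langle\xi\rangle^{2k}|\hat\phi(\xi)|^2$. Let $H_\nu$ be the space with norm
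\[
|h|_\nu^2=\int\big(|\nabla_vh|^2+(1+|v|^2)|h|^2\big)\dd v,
\]
and let $|\cdot|_{\nu'}$ be the dual norm. The corresponding $H^k_x$ norms are $\|\cdot\|_{k,\nu}$ and $\|\cdot\|_{k,\nu'}$. The operators $A$, $A^*$ and $v$ are bounded from $H_\nu$ to $L^2_v$ and from $L^2_v$ to $H_\nu'$. We use the usual product estimates, also for Hilbert-valued $\psi$:
\[
\|\phi\psi\|_k\lesssim\|\phi\|_{s-1}\|\psi\|_k\quad(|k|\le s-1),\qquad
\|\phi\psi\|_s\lesssim\|\phi\|_2\|\psi\|_s+\|\phi\|_s\|\psi\|_2 .
\]

For a function $d(t)$, extended by zero beyond its interval of definition, put $\win d(t)=(\int_t^{t+1}d^2)^{1/2}$. Gronwall's lemma gives the following. If $E\ge0$, $E'+4\lambda E+\lambda D^2\lesssim d^2$, and $\win d\le d_1e^{-\lambda t}+d_2e^{-\beta t}$ with $0\le\beta\le\lambda$, then
\begin{equation}\label{gron}
E^{1/2}+\win D\lesssim\big(E(0)^{1/2}+d_1\big)e^{-\lambda t}+d_2e^{-\beta t}.
\end{equation}

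\subsection{Macro-micro decomposition}
Write $h=a[h]\sqrt M+b[h]\cdot v\sqrt M+h^\perp$, and let $\Gamma[h]=\langle h,(v\otimes v-{\rm Id})\sqrt M\rangle=\Gamma[h^\perp]$. The operator $-\cL$ acts on Hermite functions of degree $n$ as multiplication by $n$. Hence
\begin{equation}\label{coer}
\langle-\cL h,h\rangle=|Ah|^2_{L^2_v}\ge|b[h]|^2+c|h^\perp|_\nu^2,\qquad -\cL\chi=2\chi,\qquad|\chi|_{L^2_v}^2=6 .
\end{equation}

\subsection{The stationary Fokker--Planck operator}
On the Fourier mode $\xi$, the operator $\cT$ acts as $\cT_\xi=iv\cdot\xi-\cL$.

\begin{lem}\label{L21}
For $\xi\in\mathbb Z^3\setminus\{0\}$, $\cT_\xi:H_\nu\to H_\nu'$ is invertible, with inverse bounded uniformly in $\xi$. For $\xi=0$ the same holds on $\{a=0\}$. Moreover,
\begin{equation}\label{Gest}
\|\cG\sigma\|_{k,\nu}\lesssim\|\sigma\|_k,\qquad\|\cG\sigma\|_{k,\nu'}\lesssim\|\sigma\|_{k-1}.
\end{equation}
\end{lem}

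\begin{proof}
The case $\xi=0$ follows from \eqref{coer}. Let $\xi\neq0$ and $\cT_\xi h=S$. Testing with $h$ gives $|b[h]|^2+|h^\perp|_\nu^2\lesssim|S|_{\nu'}|h|_\nu$. Testing with $v\sqrt M$ gives $i\xi a[h]+i\Gamma[h]\xi+b[h]=b[S]$, which controls $a[h]$ because $|\xi|\ge1$. Thus $|h|_\nu\lesssim|S|_{\nu'}$. The adjoint $\cT_{-\xi}$ obeys the same bound, so $\cT_\xi$ is invertible. This gives the first estimate in \eqref{Gest}.

For the second, let $h=\cT_\xi^{-1}\chi$ and rotate $v$ so that $\xi=|\xi|e_1$. The Fourier transform $\tilde h(z)$ of $h$ in $v$ solves
\[
-|\xi|\partial_{z_1}\tilde h+\mathcal H\tilde h=\tilde\chi,\qquad \mathcal H=-\tfrac14\Delta_z+|z|^2-\tfrac32\ge0 .
\]
Test with $w\tilde h$, where $w=\pi+\arctan z_1$. We have
\[
\operatorname{Re}\langle\mathcal H\tilde h,w\tilde h\rangle=\langle\mathcal H\sqrt w\tilde h,\sqrt w\tilde h\rangle-\int\frac{(w')^2}{16w}|\tilde h|^2\ge-\frac14\int w'|\tilde h|^2 .
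\]
Therefore
\[
\Big(\frac{|\xi|}2-\frac14\Big)\int\frac{|\tilde h|^2}{1+z_1^2}\lesssim|\chi|_{H^1_v}\Big(\int\frac{|\tilde h|^2}{1+z_1^2}\Big)^{1/2},
\]
and $|h|_{\nu'}\lesssim|h|_{H^{-1}_v}\lesssim|\xi|^{-1}$.
\end{proof}

We next compute the particle flux. Put $S^\sharp(z)=\int S\sqrt Me^{-iv\cdot z}\dd v$, which is smooth in $z$. The equation $\cT_\xi h=S$ reads $(z-\xi)\cdot\nabla h^\sharp+|z|^2h^\sharp=S^\sharp$. For $\xi\ne0$, integration along characteristics gives
\begin{equation}\label{char}
h^\sharp(z)=\int_0^\infty S^\sharp(z_t)\exp\Big(-\int_0^t|z_{t'}|^2\dd t'\Big)\dd t,\qquad z_t=e^{-t}z+(1-e^{-t})\xi .
\end{equation}
Suppose that $a[S]=0$. Then $\xi\cdot b[h]=0$. Since $b[h]=i\nabla h^\sharp(0)$, it suffices to differentiate \eqref{char} at $z=0$ in directions orthogonal to $\xi$. The exponential has zero derivative in these directions. With $\PP_\xi$ the projection onto $\xi^\perp$ and $y=1-e^{-t}$, we get
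\begin{equation}\label{flux}
b[\cT_\xi^{-1}S]=i\int_0^1\PP_\xi(\nabla S^\sharp)(y\xi)\,e^{-|\xi|^2\Phi(y)}\dd y,\qquad\Phi(y)=\int_0^y\frac{r^2}{1-r}\dd r .
\end{equation}
In particular, for $n\perp\xi$ we have $b[\cT_\xi^{-1}(n\cdot v\sqrt M)]=(1-m(\xi))n$, where
\begin{equation}\label{m}
m(\xi)=1-\int_0^1e^{-|\xi|^2(y^2/2+\Phi(y))}\dd y\ge c>0,\qquad m(\xi)=1+\mathcal O(|\xi|^{-1}).
\end{equation}
On the zero mode, $b[\cT_0^{-1}S]=b[S]$, and $b[A^{*2}h]=0$ for every $h$. Thus \eqref{defW} has the unique divergence-free mean-zero solution $W[\sigma]=B(\sigma,\sigma)$, where
\begin{equation}\label{defB}
B(\sigma,\sigma')=\sum_{k+l\ne0}\frac{\mathfrak b(k,l)+\mathfrak b(l,k)}{2m(k+l)}\hat\sigma(k)\hat\sigma'(l)e^{i(k+l)\cdot x},\qquad
\mathfrak b(k,l)=b\big[\cT_{k+l}^{-1}A^{*2}\cT_l^{-1}\chi\big].
\end{equation}

\begin{lem}\label{L22}
We have $b[\cG\sigma]=0$. The operator $K$ is a real Fourier multiplier with $K(0)=0$ and $0<c\le K(\xi)\le3\kappa$ for $\xi\ne0$. Finally,
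\begin{equation}\label{Best}
\|B(\sigma,\sigma')\|_s\lesssim\|\sigma\|_s\|\sigma'\|_s,\qquad\|B(\sigma,\sigma')\|_0\lesssim\|\sigma\|_{7/4}\|\sigma'\|_0 .
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from $\cT_0^{-1}\chi=\chi/2$ and from \eqref{flux}, since $\chi^\sharp$ is radial. Let $h=\cT_\xi^{-1}\chi$. The symmetry $v\mapsto-v$, combined with complex conjugation, shows that $\langle h,\chi\rangle$ is real. Hence it equals $|Ah|^2_{L^2_v}\ge0$. By \eqref{coer},
\[
K(\xi)/\kappa=3-\langle h,\chi\rangle=|A(h-\chi/2)|_{L^2_v}^2 .
\]
If this vanishes, then $h-\chi/2$ is a multiple of $\sqrt M$. The equation then gives $(v\cdot\xi)h=0$, so $\xi=0$. Also $K(\xi)\to3\kappa$ as $|\xi|\to\infty$, by \eqref{Gest}. This proves the bounds on $K$. By Lemma \ref{L21} and \eqref{m} the symbol of $B$ is bounded, and Young's inequality for convolutions gives \eqref{Best}.
\end{proof}

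\begin{proof}[Proof of Proposition \ref{P1}]
The transport estimate and Lemma \ref{L22} give
\[
\frac{\rm d}{{\rm d}\tau}\|\sigma\|_s^2+c\mu\|\sigma_{\ne}\|_s^2\lesssim\|\sigma\|_s^4 .
\]
If $\sigma'$ solves \eqref{slow} with a right-hand side $r$, then, since $\dv W=0$ and $K\ge0$,
\begin{equation}\label{stab}
\frac{\rm d}{{\rm d}\tau}\|\sigma-\sigma'\|_0\le C\big(\|\sigma\|_3+\|\sigma'\|_3\big)^2\|\sigma-\sigma'\|_0+\|r\|_0 .
\end{equation}
The same estimates show that the iteration with frozen velocity is bounded in $H^s$ and contracts in $L^2$ for a short time. The mean is conserved, so the first inequality also gives the global statement.
\end{proof}

\section{Uniform global well-posedness}

For fixed $\e$, the fluid part of \eqref{A1} is symmetrizable hyperbolic. The kinetic equation is coercive in $H_\nu$, up to lower-order terms, while $\theta-1$ is small. The standard iteration (cf.\ \cite{MW,LNX}) gives, for small data, a unique local solution in $C_tH^s$ with $f\in L^2_tH^s_xH_\nu$ and $F\ge0$. It continues, and keeps any higher regularity in $x$, as long as its norm stays small. The energy identities below are justified by mollification.

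\subsection{Uniform a priori estimates}
Consider a solution on $[0,T]$ such that
\begin{equation}\label{apr}
\e\le\eta_1,\qquad\sup_{[0,T]}\|(q,u,\vt,f)\|_s\le\eta_1,
\end{equation}
where $\eta_1$ is a small constant. No relation between $\vt$ and $\e$ is assumed. We first study the linear system
\begin{equation}\label{lin}
\left\{\begin{aligned}
&D_tp+\e^{-1}\Pi\dv w=S_1,\\
&D_tw+\e^{-1}\Theta\nabla p=b[h]-w+S_2,\\
&\partial_th+\cT h=w\cdot v\sqrt M+S_3 .
\end{aligned}\right.
\end{equation}

\begin{lem}\label{L31}
Let $k\in\{0,s\}$ and $Z=(p,w,h)$. There are $\lambda\in(0,\frac14)$ and a functional $\cE_k\sim\|Z\|_k^2$ such that
\begin{equation}\label{lindec}
\cE_k'+8\lambda\cE_k+2\lambda\|h\|_{k,\nu}^2\le C\mathcal S_k^2,
\end{equation}
where all constants are independent of $\e$ and $T$, and
\[
\mathcal S_k=\|(S_1,S_2)\|_k+\|S_3\|_{k,\nu'}+|\bar p|+|a[\bar h]|+|\bar w+b[\bar h]| .
\]
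The same holds if $p=0$ and the first two equations are replaced by
\begin{equation}\label{lininc}
\partial_tw+\PP(V\cdot\nabla w)=\PP b[h]-w+S_2,\qquad\dv w=\dv V=0,\qquad\|V\|_s\le\eta_1 .
\end{equation}
\end{lem}

\begin{proof}
Write $a,b,\Gamma$ for the moments of $h$. Put $U=(p,w)$, $G=(S_1,b-w+S_2)$ and $\mathcal D=\|b-w\|_k^2+\|h^\perp\|_{k,\nu}^2$.

\emph{Step 1: energy.} The operator $\Lambda U=(\Pi\dv w,\Theta\nabla p)$ is skew-adjoint for
\[
Q_0(U,U')=\int\big(\Pi^{-1}pp'+\Theta^{-1}w\cdot w'\big).
\]
By \eqref{A1} and \eqref{apr}, $\|(\nabla u,D_t\Pi)\|_{s-1}+\|D_t\Theta\|_s\lesssim\eta_1$. Hence $[D_t,\Lambda]$ has norm $\mathcal O(\eta_1)$ from $H^{j+1}$ to $H^j$ for $0\le j\le s-1$. The same is true of $\Lambda-\Lambda_0$, where $\Lambda_0$ corresponds to $\Pi=\Theta=1$. Consequently,
\begin{align*}
(D_t+\e^{-1}\Lambda)\Lambda^sU&=\Lambda^sG+\mathcal O_{L^2}(\eta_1\|U\|_s),\\
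D_t\curl(w/\Theta)&=\curl\big((b-w+S_2)/\Theta\big)+\mathcal O_{H^{s-1}}(\eta_1\|U\|_s).
\end{align*}
The second equation has no singular term because $\curl\nabla p=0$. Define
\[
Q_s(U,U')=Q_0(\Lambda^sU,\Lambda^sU')+\int\nabla^{s-1}\curl\frac w\Theta\cdot\nabla^{s-1}\curl\frac{w'}\Theta .
\]
When $\Pi=\Theta=1$ this equals $\int\nabla^sU\cdot\nabla^sU'$. Thus, for $j\in\{0,k\}$,
\begin{align*}
Q_j(U,U')&=\int\nabla^jU\cdot\nabla^jU'+\mathcal O(\eta_1\|U\|_j\|U'\|_j),\\
\frac12\frac{\rm d}{{\rm d}t}Q_j(U,U)&=Q_j(U,G)+\mathcal O(\eta_1\|U\|_j^2).
\end{align*}
Let $E$ be the sum of $Q_j(U,U)+\|\nabla^jh\|_0^2$ over $j\in\{0,k\}$. Using \eqref{coer} and the identity $(b-w)\cdot w+w\cdot b-|b|^2=-|b-w|^2$, we obtain
\begin{equation}\label{en}
E'+c\mathcal D\lesssim\eta_1\|Z\|_k^2+\mathcal S_k\big(\|Z\|_k+\mathcal D^{1/2}\big).
\end{equation}

\emph{Step 2: the remaining modes.} The moments of $h$ satisfy
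\begin{gather*}
\partial_ta+\dv b=a[S_3],\qquad\partial_tb+\nabla a+\dv\Gamma=w-b+b[S_3],\\
\partial_t\Gamma+\nabla b+(\nabla b)^\top=-2\Gamma-\Gamma[v\cdot\nabla h^\perp]+\Gamma[S_3].
\end{gather*}
Also $\e\partial_tU+\Lambda_0U=\e G+\mathcal O_{H^{k-1}}(\eta_1\|U\|_k)$. Let $(\cdot,\cdot)_*$ be the real product with Fourier weight $\langle\xi\rangle^{2k}|\xi|^{-2}$ on the modes $\xi\ne0$. Put $\mathcal R=C(\mathcal D^{1/2}+\eta_1\|Z\|_k+\mathcal S_k)\|Z\|_k$. Substituting the equations above gives
\begin{align*}
\tfrac{\rm d}{{\rm d}t}(\nabla b,\Gamma)_*&\le-\|b_{\ne}\|_k^2+\mathcal R,\\
\tfrac{\rm d}{{\rm d}t}(\nabla a,b)_*&\le-\|a_{\ne}\|_k^2+\|b_{\ne}\|_k^2+\mathcal R,\\
\e\tfrac{\rm d}{{\rm d}t}(\nabla p,w)_*&\le-\|p_{\ne}\|_k^2+\|b_{\ne}\|_k^2+\mathcal R .
\end{align*}
In the last line we used $\|w_{\ne}\|_k^2\le\|b_{\ne}\|_k^2+\mathcal R$. So $\mathcal C=3(\nabla b,\Gamma)_*+(\nabla a,b)_*+\e(\nabla p,w)_*$ satisfies $|\mathcal C|\lesssim\|Z\|_k^2$ and $\mathcal C'+\|(a,b,p)_{\ne}\|_k^2\le5\mathcal R$. Moreover,
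\[
\|Z\|_k^2+\|h\|_{k,\nu}^2\lesssim\mathcal D+\|(a,b,p)_{\ne}\|_k^2+\mathcal S_k^2 .
\]
Take $\cE_k=E+\iota\,\mathcal C$, choosing first $\iota>0$ and then $\eta_1$ small. Then \eqref{en} and Young's inequality give \eqref{lindec}. For \eqref{lininc}, the ordinary $H^k$ energy gives \eqref{en}, and we omit the last term of $\mathcal C$.
\end{proof}

We return to \eqref{A1} and set
\[
g=f-\cG\vt,\qquad\X_s=\|(q,u,g)\|_s,\qquad\Y_s=\|\vt\|_s .
\]
We drop the index $s$ when no confusion can arise. By Lemma \ref{L22}, $b[f]=b[g]$. Hence $(q,u,g)$ solves \eqref{lin} with
\begin{equation}\label{src}
\begin{gathered}
S_1=\kappa\e\Pi H/P,\qquad S_2=(\rho^{-1}-1)(b[g]-u)-\rho^{-1}a[f]u,\\
S_3=u\cdot A^*f+(\theta-1)A^{*2}f+\kappa\e q\Theta\chi-\cG\partial_t\vt .
\end{gathered}
\end{equation}
Since $H=\langle f,\chi\rangle-3(\theta-1)(1+a[f])-2u\cdot b[f]+|u|^2(1+a[f])$, we have
\begin{equation}\label{H}
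\|\kappa H/P+K\vt\|_s+\|\kappa\Theta H/P+K\vt\|_s\lesssim\X+\Y^2 .
\end{equation}
It follows that
\begin{equation}\label{teq}
D_t\vt+\e^2K\vt=\e^2\mathcal O_{H^s}(\X+\Y^2),\qquad\|\partial_t\vt\|_{s-1}\lesssim\X\Y+\e^2(\X+\Y).
\end{equation}
The conservation laws control the means. Insert $\rho=\Pi^{1/\kappa}/\Theta$, $P=1+\gamma\e q+\mathcal O(\e^2q^2)$ and $\bar f=\bar g+\bar\vt\chi/2$ into \eqref{cons}. This gives
\begin{equation}\label{means}
a[\bar g]=0,\quad|\bar\vt|\lesssim\e\X+\Y^2,\quad|\bar u+b[\bar g]|\lesssim(\Y+\e\X)\X,\quad|\bar q|\lesssim\e(\X+\Y^2).
\end{equation}

\begin{lem}\label{L32}
Under \eqref{apr} there are a functional $\cE\sim\X_s^2$ and a constant $c_1>0$ such that
\begin{align}
\cE'+4\lambda\cE+\lambda\|g\|_{s,\nu}^2&\lesssim(\e+\Y_3)^2\Y_s^2,\label{Xineq}\\
\Y_s'+2c_1\e^2\Y_s&\le C\big(\X_3\Y_s+\X_s\Y_3+\e^2\X_s\big).\label{Yineq}
\end{align}
In particular, if $\Y(t)\le\delta e^{-\beta t}$ on $[0,T]$ with $0\le\beta\le\lambda$, then
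\begin{equation}\label{Xb}
\X(t)+\win{\|g\|_{s,\nu}}(t)\lesssim\X(0)e^{-\lambda t}+(\e+\delta)\delta e^{-\beta t}.
\end{equation}
\end{lem}

\begin{proof}
We have $\|S_1\|_s\lesssim\e(\X+\Y)$ and $\|S_2\|_s\lesssim(\X+\Y)\X$. By \eqref{Gest},
\[
\|\vt A^{*2}\cG\vt\|_{s,\nu'}\lesssim\Y_3\Y_s,\qquad\|\cG\partial_t\vt\|_{s,\nu'}\lesssim\|\partial_t\vt\|_{s-1}.
\]
The second bound is where the gain of a derivative is used. The other terms of $S_3$ are $\mathcal O(\eta_1(\X+\|g\|_{s,\nu}))$ in the same norm. With \eqref{teq} and \eqref{means}, we get
\[
\mathcal S_s\lesssim\eta_1\big(\X+\|g\|_{s,\nu}\big)+(\e+\Y_3)\Y_s .
\]
Lemma \ref{L31} gives \eqref{Xineq} after absorption, and \eqref{gron} gives \eqref{Xb}.

For \eqref{Yineq}, apply the $H^s$ transport estimate to \eqref{teq}. By Lemma \ref{L22} and \eqref{means},
\[
(K\vt,\vt)_{H^s}\ge c(\Y^2-\bar\vt^2)\ge c\Y^2-C\Y(\X+\Y^2).
\]
The terms of order $\e^2\Y^3$ are absorbed by the damping.
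\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We may assume $\eta>0$ and $c_1\e_0^2\le\lambda/2$. Let $[0,T)$ be the maximal interval on which \eqref{apr} holds and $\Y\le4\eta\e e^{-c_1\e^2t}$. There \eqref{Xb} gives the second estimate of \eqref{T1e}. In particular $\int_0^T\X\dd t\lesssim\eta$, uniformly in $\e$. By \eqref{Yineq},
\[
e^{c_1\e^2t}\Y(t)\le e^{C\eta}\Big(\eta\e+C\e^2\int_0^te^{-c_1\e^2(t-t')}e^{c_1\e^2t'}\X(t')\dd t'\Big)\le e^{C\eta}(1+C\e)\eta\e .
\]
This is at most $3\eta\e$ for small $\eta_0$ and $\e_0$. Also $\|(q,u,\vt,f)\|_s\le C\eta\le\eta_1/2$. Both assumptions are improved, so $T=\infty$. \qed

\section{Estimate of the slow velocity}

We now show that, after the initial stage, the velocity is determined by the temperature.

\begin{lem}\label{L41}
Assume \eqref{apr} and $\Y(t)\le\delta e^{-\beta t}$ on $[0,T]$, with $\delta\le1$ and $0\le\beta\le\lambda$. Then
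\begin{equation}\label{uW}
\|u-W[\vt]\|_0\lesssim(\X(0)+\delta)e^{-\lambda t}+(\e+\delta)^2\delta e^{-\beta t}.
\end{equation}
Moreover, the residual $\mathfrak R=\partial_t\vt+W[\vt]\cdot\nabla\vt+\e^2K\vt$ satisfies
\begin{equation}\label{res}
\|\mathfrak R\|_0\lesssim(\delta+\e^2)(\X(0)+\delta)e^{-\lambda t}+(\e+\delta)^3\delta e^{-\beta t}.
\end{equation}
\end{lem}

\begin{proof}
Write $W=W[\vt]$. Since $K\vt$ has mean zero, we may set
\[
u_2=W-\e^2\nabla\Delta^{-1}K\vt,\qquad g_2=\cT^{-1}\big(\vt A^{*2}\cG\vt+W\cdot v\sqrt M\big).
\]
By \eqref{defW}, $b[g_2]=W$. Hence $(p,w,h)=(q,u-u_2,g-g_2)$ solves \eqref{lin} with the sources
\begin{align*}
\tilde S_1&=\e\Pi(\kappa H/P+K\vt),\\
\tilde S_2&=S_2+(W-u_2)-D_tu_2,\\
\tilde S_3&=(u_2-W)\cdot v\sqrt M+u\cdot A^*f+(\theta-1)A^{*2}g+\kappa\e q\Theta(\chi+A^{*2}\cG\vt)-\cG\partial_t\vt-\partial_tg_2,
\end{align*}
where $S_2$ is given by \eqref{src}. Lemmas \ref{L21} and \ref{L22} give
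\[
\|u_2-W\|_s\lesssim\e^2\Y,\qquad\|(W,g_2)\|_s\lesssim\Y^2,\qquad\|\partial_t(u_2,g_2)\|_0\lesssim\|\partial_t\vt\|_{s-1}.
\]
The fields $u_2$ and $W$ have mean zero, and $a[\bar g_2]=0$. Using \eqref{H}, \eqref{teq} and \eqref{means}, we find that the quantity $\mathcal S_0$ of Lemma \ref{L31} obeys
\[
\mathcal S_0\lesssim(\e+\X+\Y)\big(\X+\|g\|_{s,\nu}\big)+(\e+\Y)^2\Y .
\]
By \eqref{Xb}, $\win{\mathcal S_0}\lesssim\X(0)e^{-\lambda t}+(\e+\delta)^2\delta e^{-\beta t}$. Lemma \ref{L31} with $k=0$ and \eqref{gron} now give \eqref{uW}.

Finally, $\mathfrak R=(W-u)\cdot\nabla\vt+\e^2\mathcal O(\X+\Y^2)$ by \eqref{teq}, and $\|\nabla\vt\|_{L^\infty}\lesssim\delta$. So \eqref{res} follows from \eqref{uW} and \eqref{Xb}.
\end{proof}

\section{Low Mach number limit}

\subsection{Proof of Theorem \ref{T2}}
\emph{Step 1: the limit solution.} Apply Lemma \ref{L31}, in the form \eqref{lininc}, to $(w,h)=(u^I,f^I)$ with $V=u^I$. The sources are quadratic, and the means in $\mathcal S_s$ vanish by conservation. This gives a global solution (cf.\ \cite{CDM}) with
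\[
\|(u^I,f^I)\|_s+\win{\|f^I\|_{s,\nu}}\lesssim\eta_0e^{-\lambda t}.
\]
Testing the kinetic equation with $-\cL f^I$ gives
\[
\tfrac{\rm d}{{\rm d}t}\|Af^I\|_0^2+\tfrac32\|\cL f^I\|_0^2\lesssim\|f^I\|_{1,\nu}^2+\|u^I\|_s^2 .
\]
Since $\|Af^I\|_0\le\|\cL f^I\|_0$, it follows that
\begin{equation}\label{fI}
\|f^I\|_{0,\nu}+\win{\|\cL f^I\|_0+\|\partial_tf^I\|_0}\lesssim e^{-\lambda t}.
\end{equation}
The transport equation gives $\|\sigma^I\|_s+\|\sigma_\infty\|_s\lesssim\eta_0$, $\bar\sigma_\infty=0$ and $\|\sigma^I(t)-\sigma_\infty\|_0\lesssim e^{-\lambda t}$. By Proposition \ref{P1}, $\sigma$ is global and decays exponentially.

\emph{Step 2: removal of the acoustic oscillations.} We have $\Y\lesssim\e$. Let $d$ denote any function of time with $\win d\lesssim e^{-\lambda t}+\e$. By \eqref{Xb}, $\X+\|g\|_{s,\nu}+\e$ is such a function. Put $V=\PP u$, $a=a[f]$, $b=b[f]$ and $\zeta=\nabla\Delta^{-1}q_{\ne}$. From \eqref{A1},
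\begin{equation}\label{osc}
\mathbb Qu=-\e\partial_t\zeta+\e\,\mathcal O_{H^s}(\X+\e^2),\qquad\|\partial_t(V,a)\|_{s-1}\lesssim\X .
\end{equation}
Divide the momentum equation by $\Theta$ and apply $\PP$. Since $\PP(u\cdot\nabla u)=\PP(\curl V\times u)$, we obtain
\[
\partial_t\PP(u/\Theta)+\PP(V\cdot\nabla V)+\PP(\curl V\times\mathbb Qu+a\,\mathbb Qu)=\PP(b-V-aV)+\mathcal O_{L^2}(\e d).
\]
By \eqref{src} and \eqref{teq},
\[
\partial_tg+\cT g=u\cdot A^*(\sqrt M+g)+\mathcal O_{L^2_xH_\nu'}(\e d).
\]
Let $\Psi=A^*(\sqrt M+f^I)$, and define the corrected errors
\[
w=\PP(u/\Theta)-\e\PP(\curl V\times\zeta+a\zeta)-u^I,\qquad h=g-f^I+\e\zeta\cdot\Psi .
\]
They differ from $V-u^I$ in $H^1$, and from $g-f^I$ in $L^2$, by $\mathcal O(\e\X)$. By \eqref{osc}, the time derivatives of the correctors cancel $\PP(\curl V\times\mathbb Qu+a\mathbb Qu)$ and $\mathbb Qu\cdot\Psi$. The other terms produced by the kinetic corrector satisfy
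\[
\|\zeta\cdot\partial_t\Psi+\cT(\zeta\cdot\Psi)\|_{0,\nu'}\lesssim\X\big(1+\|\partial_tf^I\|_0+\|f^I\|_{1,\nu}+\|\cL f^I\|_0\big),
\]
and the right-hand side is of type $d$ by Step 1. Therefore
\begin{align*}
\partial_tw+\PP(V\cdot\nabla w)&=\PP b[h]-w-\PP\big(w\cdot\nabla u^I+a[h]V+a[f^I]w\big)+\mathcal O_{L^2}(\e d),\\
\partial_th+\cT h&=w\cdot v\sqrt M+w\cdot A^*f^I+u\cdot A^*h+\mathcal O_{L^2_xH_\nu'}(\e d).
\end{align*}
By \eqref{means}, $a[\bar h]=0$ and $|\bar w+b[\bar h]|\lesssim\e\X$. Thus $\mathcal S_0\le C\eta_0\|(w,h)\|_0+\e d$, while $\|(w,h)(0)\|_0\lesssim\e$. Lemma \ref{L31} and \eqref{gron} yield
\begin{equation}\label{Verr}
\|V-u^I\|_0+\|g-f^I\|_0\lesssim\e(e^{-\lambda t}+\e).
\end{equation}
Since $\|f-g\|_0\lesssim\e$, this proves \eqref{T2a}.

\emph{Step 3: the temperature.} The function $\sigma^\e=\vt/\e$ is bounded in $H^s$, and $\partial_t\sigma^\e$ is bounded in $H^{s-1}$. By \eqref{teq}, \eqref{osc} and \eqref{Verr},
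\[
(\partial_t+u^I\cdot\nabla)\big(\sigma^\e-\e\zeta\cdot\nabla\sigma^\e-\sigma^I\big)=\mathcal O_{L^2}(\e e^{-\lambda t}+\e^2).
\]
Hence $\|\sigma^\e-\sigma^I\|_0\lesssim\e+\e^2t$. Also $\|\sigma(\e^2t)-\sigma_\infty\|_0\lesssim\e^2t$. This proves \eqref{T2b} for $t\le1/\e$, and shows that $\|\sigma^\e(1/\e)-\sigma(\e)\|_0\lesssim\e$.

For $t\ge1/\e$, use Lemma \ref{L41} with $\delta=4\eta_0\e$ and $\beta=c_1\e^2$. In the variable $\tau=\e^2t$, the function $\sigma^\e$ solves \eqref{slow} with $\mu=1$ and right-hand side $r=\e^{-3}\mathfrak R$. By \eqref{res},
\[
\int_\e^\infty\|r\|_0\dd\tau\lesssim\int_{1/\e}^\infty\big(e^{-\lambda t}+\e^3e^{-c_1\e^2t}\big)\dd t\lesssim\e .
\]
Both $\|\sigma^\e\|_3$ and $\|\sigma\|_3$ decay exponentially in $\tau$. So \eqref{stab} gives $\|\sigma^\e(t)-\sigma(\e^2t)\|_0\lesssim\e$ for all $t\ge1/\e$, which completes the proof of \eqref{T2b}. Finally, \eqref{T2c} follows from \eqref{uW}, \eqref{T2b} and \eqref{Best}. \qed

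\subsection{Proof of Theorem \ref{T3}}
Constants may depend on $R$ and $\tau_1$. We work on the maximal subinterval of $[0,\tau_1/\delta^2]$ on which \eqref{apr} holds and $\Y_3\le(R+1)\delta$. Put $\Y^*(t)=\delta+\sup_{[0,t]}\Y_s$. Applying \eqref{Xineq} with the indices $3$ and $s$ gives
\[
\X_3\lesssim\delta e^{-\lambda t}+\delta^2,\qquad\X_s\lesssim\delta e^{-\lambda t}+\delta\Y^* .
\]
Then \eqref{Yineq} gives $\Y_s'\le C(\delta e^{-\lambda t}+\delta^2)\Y^*$. By Gronwall's lemma, $\Y^*+\X_s\lesssim\delta$.

In the variable $\tau=\delta^2t$, the function $\vt/\delta$ solves \eqref{slow} with right-hand side $\delta^{-3}\mathfrak R$. By \eqref{res}, this has norm $\mathcal O(\delta)$ in $L^1_\tau L^2_x$. So \eqref{stab} gives $\|\vt/\delta-\sigma\|_0\lesssim\delta$. Interpolation with the $H^s$ bound gives $\|\vt/\delta-\sigma\|_3\lesssim\delta^{1-3/s}$. For small $\delta_0$ both assumptions are improved, so the interval is all of $[0,\tau_1/\delta^2]$. \qed

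\section{Instability of stratified temperature profiles}

\subsection{The linearized slow equation}
Let $\sigma_*=\sin x_1$ and $\cN\varphi=-2B(\sigma_*,\varphi)\cdot\nabla\sigma_*$. Let $L^2_N$ be the space of $L^2$ functions with frequencies in $\mathbb Z\times N\mathbb Z\times\{0\}$.

\begin{lem}\label{L61}
We have $W[\sigma_*]=0$. There is $\omega_*>0$ such that, for large $N$ and $\varphi\in L^2_N$,
\begin{equation}\label{upper}
\|B(\sigma_*,\varphi)\|_0\lesssim N^{-1}\|\varphi\|_0,\qquad\operatorname{Re}(N\cN\varphi,\varphi)_{L^2}\le(\omega_*+CN^{-1})\|\varphi\|_0^2 .
\end{equation}
Moreover, there is a real $h_N\in L^2_N$, with frequencies in $\{N\le|k|\le CN\}$, such that
\begin{equation}\label{quasi}
\|h_N\|_0=1,\qquad\|N\cN h_N-\omega_*h_N\|_0\lesssim N^{-1/3}.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the symbol.} For $l\ne0$ put
\[
r=1-e^{-t},\qquad z_t=e^{-t}z+rl,\qquad Q=\tfrac12|z_t|^2+\int_0^t|z_{t'}|^2\dd t'.
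\]
Then $\partial_tQ=z_t\cdot l$, so $Q=\frac12|z|^2+r\,z\cdot l+|l|^2(t-r)$. Since $\chi^\sharp=-|z|^2e^{-|z|^2/2}$, formula \eqref{char} gives
\[
(\cT_l^{-1}\chi)^\sharp(z)=-\int_0^\infty|z_t|^2e^{-Q}\dd t .
\]
Its derivative in a direction $n\perp z$ is $(n\cdot l)J(z,l)$, where
\[
J(z,l)=\int_0^\infty r\big(|z_t|^2-2e^{-t}\big)e^{-Q}\dd t=\int_0^\infty re^{-t}(z\cdot z_t)\,e^{-Q}\dd t .
\]
The last equality is an integration by parts, based on $|z_t|^2=e^{-t}z\cdot z_t+r\partial_tQ$ and $\partial_t(r^2)=2re^{-t}$. Since $(A^{*2}h)^\sharp=-|z|^2h^\sharp$, formula \eqref{flux} gives, for $\xi=k+l\ne0$,
\begin{equation}\label{symb}
\mathfrak b(k,l)=-i(\PP_\xi l)\,|\xi|^2\int_0^1y^2J(y\xi,l)\,e^{-|\xi|^2\Phi(y)}\dd y .
\end{equation}
Also $\mathfrak b(k,0)=0$, by \eqref{flux} and radial symmetry. Thus $\mathfrak b$ vanishes on collinear frequencies. In particular $B(\sigma_*,\varphi)=0$ if $\varphi$ depends only on $x_1$, and $W[\sigma_*]=0$.

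\emph{Step 2: high frequencies.} Let $|l|=1$ and let $|k|$ be large. The function $J(\cdot,l)$ has Gaussian decay. For $0\le\varrho<|\xi|$ we have $0\le1-e^{-|\xi|^2\Phi(\varrho/|\xi|)}\lesssim\varrho^3/|\xi|$. The substitution $y=\varrho/|\xi|$ in \eqref{symb} therefore gives
\begin{equation}\label{asy}
\mathfrak b(k,l)=-i\frac{\PP_kl}{|k|}\,\omega\Big(\frac{k\cdot l}{|k|}\Big)+\mathcal O(|k|^{-2}),
\end{equation}
where
\[
\omega(c)=\int_0^\infty\!\!\int_0^\infty\varrho^3re^{-t}\big(e^{-t}\varrho+rc\big)e^{-\varrho^2/2-r\varrho c-t+r}\dd t\dd\varrho .
\]
The function $\omega$ is real and smooth on $[-1,1]$, and $\omega(0)>0$.

In $\mathfrak b(l,k)$ we have $|\PP_\xi k|=|\PP_\xi l|\le1$ and $z_t=(1-r)y\xi+rk$. Hence $|z_t|\ge\max(y,r)(|k|-1)$. Using $Q\ge|z_t|^2/2$ and $e^{-t}\dd t=\dd r$, we get
\begin{equation}\label{asy2}
|\mathfrak b(l,k)|\lesssim|k|^3\int_0^1\!\!\int_0^1y^3r\,e^{-c|k|^2(y+r)^2}\dd r\dd y\lesssim|k|^{-3}.
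\end{equation}
Together with Step 1, the bounds \eqref{asy} and \eqref{asy2} prove the first part of \eqref{upper}. With \eqref{m} and \eqref{defB}, they also give, for $k=(k_1,k_2,0)$,
\begin{equation}\label{tri}
\cN e^{ik\cdot x}=\Big(c_+(k)(1+e^{2ix_1})+c_-(k)(1+e^{-2ix_1})+\mathcal O(|k|^{-2})\Big)e^{ik\cdot x}.
\end{equation}
Here
\[
c_\pm(k)=\frac{k_2^2}{4|k|^3}\,\omega\Big(\pm\frac{k_1}{|k|}\Big),
\]
and the error in \eqref{tri} is a combination of $1$ and $e^{\pm2ix_1}$.

\emph{Step 3: the growth rate.} Define
\[
\omega_*=2\sup\big\{c_+(k)+c_-(k):\ k\in\mathbb R\times(\mathbb Z\setminus\{0\})\times\{0\}\big\}\ge\omega(0)>0 .
\]
The functions $c_\pm$ are homogeneous of degree $-1$, so the supremum is attained at some point $(y_0,n_0,0)$. For $|k|\ge N$, a shift of $k$ by $2e_1$ changes $Nc_\pm(k)$ by $\mathcal O(N^{-1})$. Shifting the index in the terms containing $c_-$, we obtain from \eqref{tri}
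\[
\operatorname{Re}(N\cN\varphi,\varphi)_{L^2}=\frac12\sum_{k_2\ne0}(c_++c_-)(k/N)\,|\hat\varphi(k)+\hat\varphi(k+2e_1)|^2+\mathcal O(N^{-1})\|\varphi\|_0^2 .
\]
The first term on the right is at most $\omega_*\|\varphi\|_0^2$. This proves \eqref{upper}.

Finally let $h=\sum_{|j-Ny_0|\le N^{2/3}}e^{i(jx_1+n_0Nx_2)}$. By \eqref{tri}, the Fourier coefficients of $N\cN h-\omega_*h$ are $\mathcal O(N^{-1/3})$ on the spectrum of $h$ and zero elsewhere. The only exceptions are at most eight bounded coefficients near the two ends. Since $\|h\|_0\sim N^{1/3}$, the normalized real part of $h$ satisfies \eqref{quasi}.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
Let $N$ be large and suppose that
\begin{equation}\label{par}
N^{-s}\le\alpha\le N^{-4},\qquad N^2\delta\le\alpha,\qquad\e\le\delta/N .
\end{equation}
Take $\vt_0=\delta(\sigma_*+\alpha h_N)+c_0$, where the constant $c_0=\mathcal O(\delta^2)$ is chosen so that $\int(1+\vt_0)^{-1}=1$. Then \eqref{cons} holds for every $\e$, and
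\begin{equation}\label{init}
\|\vt_0\|_s\lesssim\delta(1+\alpha N^s).
\end{equation}
We claim that the solution exists up to a time $t_*$ at which
\begin{equation}\label{claim}
\|\vt(t_*)\|_s\ge c\,\delta N^{s-3}.
\end{equation}
Part (i) then follows with $\alpha=N^{-s}$. Part (ii) follows with $\delta=N^{4-s}$ and $\alpha=N^{6-s}$.

To prove the claim, write
\[
\vt=\delta(\varsigma\sigma_*+\varphi),\qquad\varsigma=e^{-\e^2K(e_1)t},\qquad\tau=\delta^2t/N .
\]
By uniqueness, the solution keeps the translation symmetries of the data, so $\varphi\in L^2_N$. Let $\tau_*$ be the first time at which one of the inequalities
\begin{equation}\label{boot}
\alpha e^{\omega_*\tau}<N^{-3},\qquad\|\varphi\|_3<1,\qquad\|\varphi-\alpha e^{\omega_*\tau}h_N\|_0<\tfrac12\alpha e^{\omega_*\tau}
\end{equation}
fails. All three hold at $\tau=0$, and $\tau_*\lesssim\log N$ by \eqref{par}.

We use Sections 3 and 4 with Sobolev index $3$. While \eqref{boot} holds, $\Y_3\lesssim\delta$, and \eqref{Xb} gives $\X_3\lesssim\delta$. So \eqref{apr} persists, and the solution exists up to $\tau_*$. Since $W[\sigma_*]=0$, we have
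\begin{align*}
\partial_\tau\varphi-N\cN\varphi={}&(\varsigma^2-1)N\cN\varphi-N\e^2\delta^{-2}K\varphi-N\varsigma B(\varphi,\varphi)\cdot\nabla\sigma_*\\
&-N\big(2\varsigma B(\sigma_*,\varphi)+B(\varphi,\varphi)\big)\cdot\nabla\varphi+N\delta^{-3}\mathfrak R .
\end{align*}
By \eqref{par}, $N\e^2\delta^{-2}\le N^{-1}$ and $|\varsigma^2-1|\lesssim\tau/N$. By \eqref{boot}, $\|\varphi\|_0\le2\alpha e^{\omega_*\tau}\le2N^{-3}$. Interpolation with $\|\varphi\|_3\le1$ gives
\[
\|\varphi\|_{7/4}\lesssim N^{-5/4},\qquad\|\nabla\varphi\|_{L^\infty}\lesssim\|\varphi\|_{11/4}\lesssim N^{-1/4}.
\]
By \eqref{Best} and \eqref{upper}, the first four terms on the right-hand side are therefore $\mathcal O(N^{-1/4}\alpha e^{\omega_*\tau})$ in $L^2$. By \eqref{res}, the last term is $\mathcal O(N\delta+N\delta^{-1}e^{-\lambda t})$, and $\int N\delta^{-1}e^{-\lambda t}\dd\tau\lesssim\delta$.

Let $\psi=\varphi-\alpha e^{\omega_*\tau}h_N$, so that $\|\psi(0)\|_0\lesssim\delta$. From \eqref{upper} and \eqref{quasi},
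\[
\frac{\rm d}{{\rm d}\tau}\|\psi\|_0\le(\omega_*+CN^{-1})\|\psi\|_0+C\big(N^{-1/4}\alpha e^{\omega_*\tau}+N\delta+N\delta^{-1}e^{-\lambda t}\big).
\]
Since $\tau_*\lesssim\log N$ and $N\delta\le\alpha/N$, we obtain for large $N$
\[
\|\psi(\tau)\|_0\le C\big(N^{-1/4}\log N+N^{-1}\big)\alpha e^{\omega_*\tau}\le\tfrac14\alpha e^{\omega_*\tau}.
\]
So the third inequality in \eqref{boot} does not fail at $\tau_*$.

If the first one fails, then $(\varphi,h_N)_{L^2}\ge\frac12N^{-3}$. Since the frequencies of $h_N$ satisfy $|k|\ge N$, this gives $\|\varphi\|_s\ge\frac12N^{s-3}$. If the second one fails, then
\[
1=\|\varphi\|_3\le\|\varphi\|_0^{1-3/s}\|\varphi\|_s^{3/s},\qquad\|\varphi\|_0\le2N^{-3},
\]
and again $\|\varphi\|_s\gtrsim N^{s-3}$. In both cases $\|\vt\|_s\ge\delta(\|\varphi\|_s-C)$ gives \eqref{claim} at $t_*=N\tau_*/\delta^2$, because $s\ge4$. Together with \eqref{init}, this proves the theorem. \qed

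\end{document}
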